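\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Lo}{\otimes^{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dn}{D_{\mathrm{nil}}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title{The derived isomorphism problem for graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected graded algebra with finitely many generators of degree one
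is determined, together with its grading, by the derived category of its
ungraded modules. Over an algebraically closed field, a derived
equivalence between locally finite graded algebras of type $FP_\infty$
can always be replaced by one given by a graded tilting complex.
\end{abstract}

\maketitle

\section*{Introduction}

The derived isomorphism problem for a class of algebras asks whether two
members of the class with equivalent derived categories must be
isomorphic. The answer is positive for commutative algebras and for local
algebras \cite{Ri1, RZ, Ye2}, and the problem was posed for enveloping
algebras in \cite{Ti}. We solve it for connected graded algebras and their
derived categories of ungraded modules. The closest earlier result is the
lemma of Bell and Zhang \cite{BZ}, which turns an ungraded isomorphism
into a graded one. Gaddis \cite{Ga2} and Dramburg \cite{Dr} extended it to
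algebras with semisimple degree zero part, again starting from an
isomorphism. We have found no treatment of the problem even for Morita
equivalences. The difficulty is that a tilting complex need not be graded;
indeed, projective modules need not be free \cite{St}.

We fix a field $k$. Algebras and functors are $k$-linear, and modules are
left modules by default. A graded algebra is $\mathbb N$-graded with finite
dimensional components, unless stated otherwise. We write $D(A)$ for the
derived category of all ungraded $A$-modules, and call $A$ and $B$
{\it derived equivalent} if $D(A)$ and $D(B)$ are equivalent triangulated
categories.

\begin{theorem}
\label{thm1}
Suppose that each of the connected graded algebras $A$ and $B$ is generated
by finitely many elements of degree $1$. If $A$ and $B$ are derived
equivalent, then there is a graded algebra isomorphism $A\cong B$.
\end{theorem}

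There is no restriction on $k$, and the algebras need not be noetherian or
finitely presented.

\begin{corollary}
\label{cor2}
For algebras as in Theorem {\rm\ref{thm1}}, the following four relations
coincide: graded isomorphism, isomorphism, Morita equivalence and derived
equivalence.
\end{corollary}

Generators of other degrees allow an algebra to have essentially different
gradings. Call two gradings $A=\bigoplus A_i=\bigoplus A'_j$
{\it compatible} if $A=\bigoplus_{i,j} A_i\cap A'_j$.

\begin{theorem}
\label{thm3}
Assume that $k$ is algebraically closed. If two finitely generated
connected graded algebras are derived equivalent, then there is an algebra
isomorphism between them under which their gradings are compatible.
\end{theorem}

Without connectedness there are many derived equivalences that are not
Morita equivalences, and the question becomes whether they can be made
graded. Put $\widehat A=\prod_i A_i$ and $\fr=\rad A_0\oplus A_{\geq 1}$.
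We say that $A$ is of {\it type $FP_\infty$} if every
$\Tor_i^A(A/\fr,A/\fr)$ is finite dimensional. Equivalently, $A/\fr$ has a
resolution by finitely generated graded projective modules, on either
side. Such algebras are finitely generated. They include all noetherian
graded algebras and all Koszul algebras.

\begin{theorem}
\label{thm4}
Assume that $k$ is algebraically closed, and let $A$ and $B$ be graded
algebras of type $FP_\infty$. The following are equivalent.
\begin{enumerate}
\item[(1)] $A$ and $B$ are derived equivalent.
\item[(2)] $\widehat A$ and $\widehat B$ are derived equivalent.
\item[(3)] There are a tilting complex $Q$ of graded $A$-modules and an
isomorphism $B\cong\End_{D(A)}(Q)^{\op}$ under which the grading of $B$ is
compatible with the $\mathbb Z$-grading induced by $Q$.
\end{enumerate}
\end{theorem}

For finite dimensional algebras, the transfer of gradings along derived
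equivalences is due to Rouquier \cite{Ro}; see also \cite{HS}. In that case
$\widehat A=A$. In general one must also deal with the simple modules on
which $A_{\geq 1}$ acts nontrivially. For this we use the idea of
\cite{BZ}: the ideal $A_{\geq 1}$ has the largest infinitesimal
neighborhood among ideals of codimension one, and it is determined by this
property up to a translation of the generators.

Our first application allows the second algebra to be arbitrary. It is the
ungraded counterpart of a fact about graded complexes that goes back to
\cite{Ye1}.

\begin{theorem}
\label{thm5}
Let $A$ be a left and right noetherian connected graded algebra, and let
$B$ be any algebra. Every two-sided tilting complex between $A$ and $B$ is
a shift of an invertible bimodule. In particular, every algebra derived
equivalent to $A$ is Morita equivalent to $A$.
\end{theorem}

\section{Proof of Theorem \ref{thm1}}
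\label{sec1}

We begin with the argument of \cite{BZ}, recast in a form that does not
presuppose an isomorphism. For an ideal $I$, write
$\gr_I A=\bigoplus_n I^n/I^{n+1}$.

\begin{lemma}
\label{lem1.1}
Let $A$ be connected graded and finitely generated in degree $1$, and let
$I$ be an ideal of codimension $1$.
\begin{enumerate}
\item[(1)] $\dim A/I^n\leq \dim A_{<n}$ for all $n$.
\item[(2)] If equality holds for all $n$, then an automorphism of $A$ sends
$A_{\geq 1}$ to $I$. Hence $\gr_I A\cong A$ as graded algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x_1,\ldots,x_d$ be a basis of $A_1$. Then $I$ is generated by
elements $y_i=x_i-\alpha_i$ with $\alpha_i\in k$. The monomials of length
less than $n$ in the $y_i$ lie in $A_{<n}$ and span $A/I^n$. Thus
$A=A_{<n}+I^n$.

(2) The hypothesis says that $A_{<n}\cap I^n=0$. If $r$ is a homogeneous
relation of degree $n$ among the $x_i$, then $r(y)\in I^n$ and
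$r(y)=r(y)-r(x)\in A_{<n}$. So $r(y)=0$, and $x_i\mapsto y_i$ defines an
endomorphism of $A$. It preserves each $A_{\leq n}$ and induces the
identity on $A_{\leq n}/A_{<n}$, so it is bijective.
\end{proof}

If $A$ and $B$ are derived equivalent, then by \cite{Ri1, Ri2, Ke1} there
are complexes of bimodules $T\in D(B\otimes A^{\op})$ and
$T'\in D(A\otimes B^{\op})$ with
$$T\Lo_A T'\cong B,\qquad T'\Lo_B T\cong A.$$
Such a $T$ is called a two-sided tilting complex. Both $T$ and $T'$ are
perfect on each side, and $T'\cong\RHom_{A^{\op}}(T,A)$. We fix these
complexes and the mutually inverse equivalences
$$F=T\Lo_A-,\qquad G=T'\Lo_B-.$$
They preserve the complexes with finite dimensional total cohomology, and
they are compatible with extension of the base field.

For an automorphism $g$ of an algebra, $g^*M$ denotes the module $M$ with
$a$ acting as $g(a)$. If $A$ is graded, $\sigma_t$ denotes the automorphism
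that multiplies $A_i$ by $t^i$. A finite dimensional $A$-module is
{\it nilpotent} if it is killed by some $A_{\geq n}$. Let $\Dn(A)$ be the
category of complexes whose total cohomology is a finite dimensional
nilpotent module. We will use the following observation twice. If $k$ is
infinite and $Y$ has finite dimensional total cohomology, then
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
\sigma_t^*Y\cong Y \text{ for all } t\in k^\times
\quad\Longrightarrow\quad Y\in\Dn(A).
\end{equation}
Indeed, the annihilator of $H^*(Y)$ is then a graded ideal of finite
codimension.

The next lemma is a standard form of the rigidity of tilting complexes;
compare \cite{Ri3, Ke2, Ro}. We write $A_R$ for $A\otimes R$.

\begin{lemma}
\label{lem1.2}
Let $R=k[\epsilon]/(\epsilon^m)$, and let $g$ be an $R$-automorphism of
$A_R$ that is the identity modulo $\epsilon$. There is an $R$-automorphism
$h$ of $B_R$, equal to the identity modulo $\epsilon$, such that
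\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
T\Lo_A g^*A_R\cong h^*(T\otimes R)
\quad\text{in } D(B\otimes A^{\op}\otimes R).
\end{equation}
Consequently $F(g^*(Y\otimes R))\cong h^*(F(Y)\otimes R)$ for all
$Y\in D(A)$.
\end{lemma}

\begin{proof}
Put $X=T\Lo_A g^*A_R\Lo_A T'$, so that $X\Lo_R k\cong B$. Filtering $R$ by
the powers of $\epsilon$ shows that $X$ has cohomology only in degree $0$.
Hence $X$ is a $B_R$-bimodule with $\Tor_1^R(X,k)=0$ and
$X/\epsilon X\cong B$. In particular it is free over $R$. Let $x\in X$ lift
$1\in B$. The maps $b\mapsto bx$ and $b\mapsto xb$ from $B_R$ to $X$ are
bijective modulo $\epsilon$, and therefore bijective. Define $h$ by
$bx=xh(b)$. Then $X\cong h^*B_R$, and tensoring with $T$ gives
\eqref{E1.2.1}.
\end{proof}

When $A$ is graded, we transport its scaling automorphisms to $D(B)$ by
setting
$$\Psi_t=F\circ\sigma_t^*\circ G\qquad (t\in k^\times).$$
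These autoequivalences satisfy $\Psi_s\Psi_t\cong\Psi_{st}$. They are not
known to come from automorphisms of $B$, but the following substitute is
enough.

\begin{lemma}
\label{lem1.3}
Let $k$ be algebraically closed, $A$ graded and $B$ arbitrary. If $M$ is a
finite dimensional $B$-module, then every $\Psi_c(M)$ is a module of the
same dimension. These modules are the fibers of a
$B\otimes k[t^{\pm1}]$-module that is free of finite rank over
$k[t^{\pm1}]$.
\end{lemma}

\begin{proof}
Let $\Lambda=k[t^{\pm1}]$, regard $\sigma_t$ as an automorphism of
$A_\Lambda$, and put
$$C=F\bigl(\sigma_t^*(G(M)\otimes\Lambda)\bigr)\in D(B_\Lambda).$$
Since $T$ and $T'$ are perfect on each side, $C$ is perfect over $\Lambda$.
Its derived fiber at $c\in k^\times$ is $\Psi_c(M)$. Write
$t=c(1+\epsilon)$ and $R=\Lambda/(\epsilon^m)$. Lemma \ref{lem1.2}, applied
to $g=\sigma_{1+\epsilon}$ and $Y=\sigma_c^*G(M)$, gives
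\begin{equation}
\label{E1.3.1}\tag{E1.3.1}
C\Lo_\Lambda R\cong h^*(\Psi_c(M)\otimes R).
\end{equation}
The cohomology of the right side is free over $R$. As a complex over the
principal ideal domain $\Lambda$, $C$ is the direct sum of its shifted
cohomology modules. A summand $\Lambda/(t-c)^j$ with $j\geq 1$ would
contradict \eqref{E1.3.1} for $m>j$. Thus every $H^i(C)$ is free over
$\Lambda$. The fiber at $c=1$ is $M$, so $C$ is concentrated in degree $0$
and has rank $\dim M$.
\end{proof}

In the setting of Lemma \ref{lem1.3}, $\Psi_t$ therefore restricts to an
exact autoequivalence of the category of finite dimensional $B$-modules. It
also commutes with taking cohomology of complexes with finite dimensional
total cohomology.

\begin{lemma}
\label{lem1.4}
Let $A$ be connected graded, with trivial module $k$.
\begin{enumerate}
\item[(1)] For any $B$, the complex $F(k)$ is a shift of a simple module.
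\item[(2)] If $B$ is also connected graded, this module has dimension $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements may be checked after extending the field, so assume that
$k$ is algebraically closed. Put $M=F(k)$.

(1) Let $\Sigma$ be the finite set of isomorphism classes of composition
factors of $H^*(M)$. Since $\Psi_t(M)\cong M$, the group $k^\times$ acts on
$\Sigma$. This group is divisible, so the action is trivial. For
$S\in\Sigma$ we obtain $\sigma_t^*G(S)\cong G(S)$, and hence
$G(S)\in\Dn(A)$ by \eqref{E1.1.1}. Thus $G(S)$ is built from $k$ by shifts
and cones. It follows that $[S]\in\mathbb Z[M]$ in the Grothendieck group
of finite dimensional $B$-modules, where $[M]=\sum(-1)^i[H^i(M)]$. The
classes of the simple modules form a basis of this group. Therefore
$\Sigma$ has a single element $S$, and $[M]=\pm[S]$.

Let $a\leq b$ be the lowest and highest degrees in which $M$ has
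cohomology. There are a surjection $H^b(M)\to S$ and an injection
$S\to H^a(M)$. Hence
$$\Hom_{D(A)}(k,k[a-b])\cong\Hom_{D(B)}(M,M[a-b])
\cong\Hom_B(H^b(M),H^a(M))\neq0.$$
This forces $a=b$, and now $[M]=\pm[S]$ gives $M\cong S[-a]$.

(2) Let $P$ be a finitely generated projective right $A$-module and $Y$ a
finite dimensional $A$-module. The formula for $\sigma_t$ defines an
endomorphism of $A[t]$, and $P\otimes_A\sigma_t^*(Y[t])$ is a free
$k[t]$-module. Comparing its fibers at $1$ and $0$ gives
$$\dim P\otimes_A Y=\dim (P\otimes_A k)\cdot\dim Y.$$
Let $\chi$ be the alternating sum of the dimensions of cohomology. Since
$T$ is perfect over $A$, we get $\chi(F(Y))=\chi(M)\chi(Y)$ for every $Y$
with finite dimensional total cohomology. Taking for $Y$ the image under
$G$ of the trivial $B$-module yields $\chi(M)=\pm1$.
\end{proof}

\begin{lemma}
\label{lem1.5}
Let $A$ and $B$ be finitely generated algebras with ideals $I$ and $J$ of
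codimension $1$. If $F(A/I)$ is a shift of $B/J$, then the inverse systems
of algebras $(A/I^n)_n$ and $(B/J^n)_n$ are isomorphic. In particular,
$\gr_I A\cong\gr_J B$ as graded algebras.
\end{lemma}

\begin{proof}
After shifting $F$, assume that $F(A/I)\cong B/J$. Then $F$ restricts to an
exact equivalence between the categories of finite iterated extensions of
$A/I$ and of $B/J$. In the first category, the objects of Loewy length at
most $n$ are the finite dimensional $A/I^n$-modules. Among these, $A/I^n$
is the projective cover of the simple object. The same holds for $B$, so
$F(A/I^n)\cong B/J^n$.

By uniqueness of projective covers, an isomorphism $F(A/I^n)\cong B/J^n$
lifts to an isomorphism $F(A/I^{n+1})\cong B/J^{n+1}$. We may thus choose
these isomorphisms compatibly. Passing to endomorphism algebras proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Lemma \ref{lem1.4} to both $F$ and $G$. There are ideals $I\subset A$
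and $J\subset B$ of codimension $1$ such that, up to shifts, $F$ sends
$A/A_{\geq1}$ to $B/J$ and $G$ sends $B/B_{\geq1}$ to $A/I$. Since
$(A_{\geq1})^n=A_{\geq n}$, and likewise for $B$, Lemmas \ref{lem1.5} and
\ref{lem1.1}(1) give
$$\dim A_{<n}=\dim B/J^n\leq\dim B_{<n}=\dim A/I^n\leq\dim A_{<n}.$$
Equality holds throughout. By Lemmas \ref{lem1.1}(2) and \ref{lem1.5},
$$B\cong\gr_J B\cong\gr_{A_{\geq1}}A\cong A$$
as graded algebras.
\end{proof}

Corollary \ref{cor2} follows, since each of its four relations implies the
next. Connectedness cannot be omitted, even if one asks only for a Morita
equivalence.

\begin{example}
\label{ex1.6}
Grade the path algebras of $\bullet\to\bullet\to\bullet$ and
$\bullet\to\bullet\leftarrow\bullet$ by path length. They are generated in
degrees $0$ and $1$, and a reflection functor makes them derived
equivalent. They are basic algebras of dimensions $6$ and $5$, so they are
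not Morita equivalent.
\end{example}

\section{Proofs of Theorems \ref{thm3} and \ref{thm4}}
\label{sec2}

In this section $k$ is algebraically closed, and $A$ and $B$ are finitely
generated graded algebras. We first need a replacement for the
translations of Lemma \ref{lem1.1}.

For a commutative algebra $R$, let $N(R)$ be the group of
$R$-automorphisms $u$ of $B_R$ such that $u(b)-b\in B_{<i}\otimes R$ for
all $i$ and all $b\in B_i$. If $B$ is generated in degrees at most $e$,
then $N$ is a closed subgroup scheme of the unitriangular group of
$B_{\leq e}$. So $N(k)$ is a unipotent algebraic group.

\begin{lemma}
\label{lem2.1}
Let $R=k[\epsilon]/(\epsilon^m)$, and let $g$ be an $R$-automorphism of
$B_R$ that is the identity modulo $\epsilon$. Then $g=qn$, where
$n\in N(R)$ and $q$ is an automorphism preserving every
$B_{\geq i}\otimes R$.
\end{lemma}

\begin{proof}
Replacing $g$ by its inverse, we may instead prove that $g=nq$. Write
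$E=B_R$. Because $g$ is the identity modulo a nilpotent ideal,
$E=E_{<i}\oplus g(E_{\geq i})$ for all $i$. Put
$E'_i=E_{\leq i}\cap g(E_{\geq i})$. Then $E_{\leq i}=E_{<i}\oplus E'_i$
and $E'_iE'_j\subseteq E'_{i+j}$.

For $b\in E_i$, let $n(b)$ be the unique element of $E'_i$ congruent to $b$
modulo $E_{<i}$. This defines an element $n\in N(R)$. We have
$n(E_{\geq i})\subseteq g(E_{\geq i})$, and both are complements of
$E_{<i}$, so they are equal. Take $q=n^{-1}g$.
\end{proof}

The following proposition is the main step. The automorphism in it is
needed already for $A=B=k[x]$, with $F$ induced by $x\mapsto x+1$.

\begin{proposition}
\label{prop2.2}
After composing $F$ with the twist by an automorphism of $B$, we have
$F(\Dn(A))=\Dn(B)$.
\end{proposition}

\begin{proof}
Let $S$ be the direct sum of the simple $B_0$-modules, one from each
isomorphism class. View it as a $B$-module, with representation $\rho$, and
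put $r=\dim S$. The thick subcategory generated by $S$ is $\Dn(B)$.

Let $\Rep(B)$ be the affine scheme of algebra homomorphisms $B\to M_r$, and
let $X$ be the affine quotient of $\Rep(B)_{\mathrm{red}}$ by $GL_r$. The
points of $X$ are the isomorphism classes of semisimple $B$-modules of
dimension $r$, and the quotient map is semisimplification \cite{Ar}. The
group $N(k)$ acts on $X$. Its orbits are closed, as are all orbits of a
unipotent group on an affine variety \cite[4.10]{Bo}. Let $V$ be the orbit
of $[S]$.

\medskip
{\it Claim 1: $V$ has Euler characteristic $1$.}
We use the $\ell$-adic Euler characteristic with compact supports. A
variety with a $\Gm$-action has the same Euler characteristic as its fixed
locus \cite{BB}. Let $\Gm$ act on $X$ through the grading of $B$. For
$u\in N(k)$,
$$\rho\, u\,\sigma_t=\rho\,(\sigma_t^{-1}u\sigma_t),$$
and $\sigma_t^{-1}u\sigma_t$ is an element of $N(k)$ that tends to the
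identity as $t\to0$. So $V$ is stable, and $[S]$ is its only fixed point.

\medskip
{\it Claim 2: The rule $(t,[M])\mapsto[\Psi_t(M)]$ is an algebraic action of
$\Gm$ on $X$.}
Perform the construction of Lemma \ref{lem1.3} on the universal module over
$\Rep(B)_{\mathrm{red}}$. The result is a perfect complex on
$\Gm\times\Rep(B)_{\mathrm{red}}$ with an action of $B$. By that lemma, its
derived fibers at closed points are modules of dimension $r$. It is
therefore a vector bundle of rank $r$, and it defines a morphism
$\Gm\times\Rep(B)_{\mathrm{red}}\to X$. This morphism is constant on
$GL_r$-orbits, so it factors through $\Gm\times X$. The axioms of an action
can be checked on points.

\medskip
{\it Claim 3: The action in Claim 2 preserves $V$.}
Let $M=u^*S$ with $u\in N(k)$. Choosing a basis in the family of Lemma
\ref{lem1.3} gives a morphism $\gamma:\Gm\to\Rep(B)$ whose value at $t$ is
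isomorphic to $\Psi_t(M)$. Consider also
$$\mu:\Rep(B_0)\times N\longrightarrow\Rep(B),\qquad
(\rho',n)\longmapsto\rho' n,$$
where $\Rep(B_0)$ is the subscheme of representations that kill
$B_{\geq1}$.

Let $R=k[t^{\pm1}]/(t-1)^m$. By \eqref{E1.3.1}, the $R$-point defined by
$\gamma$ is $GL_r(R)$-conjugate to $\rho uh$, where $h$ is the identity
modulo $t-1$. Use Lemma \ref{lem2.1} to write $uhu^{-1}=qn$. Then
$\rho uh=(\rho q)(nu)$, and $\rho q$ kills $B_{\geq1}$. Since $\Rep(B_0)$
is stable under conjugation, our $R$-point lifts through $\mu$. This holds
for every $m$. Hence any function killed by $\mu^*$ pulls back under
$\gamma$ to a Laurent polynomial divisible by every power of $t-1$, that
is, to zero. So the image of $\gamma$ lies in the closure of the image of
$\mu$.

The algebra $B_0$ has finitely many semisimple modules of dimension $r$.
The image of $\mu$ in $X$ is therefore a finite disjoint union of closed
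$N(k)$-orbits. The connected set $\{[\Psi_t(M)]\}$ lies in this union and
contains $[M]\in V$. It is thus contained in $V$, which proves Claim 3.

\medskip
By the three claims and \cite{BB}, the action of Claim 2 has a fixed point
$[u^*S]$ in $V$. The functors $\Psi_t$ preserve semisimplicity, so
$\Psi_t(u^*S)\cong u^*S$ for all $t$. By \eqref{E1.1.1},
$G(u^*S)\in\Dn(A)$. Replacing $G$ by $G\circ u^*$, and $F$ accordingly, we
obtain $G(\Dn(B))\subseteq\Dn(A)$.

Now interchange the roles of $A$ and $B$. There is an automorphism $v$ of
$A$ with $F(v^*\Dn(A))\subseteq\Dn(B)$, and so
$$v^*\Dn(A)\subseteq G(\Dn(B))\subseteq\Dn(A).$$
Thus $v^*$ maps the finite set of simple nilpotent $A$-modules injectively
to itself. It permutes this set, and both inclusions are equalities.
\end{proof}

To return from completions to graded algebras we conjugate maximal tori.
This method is well known for quasi-homogeneous singularities; see
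\cite{XZ} for a recent use. The facts about tori used below are in
\cite[\S11]{Bo}.

\begin{lemma}
\label{lem2.3}
Let $C$ be a $\mathbb Z$-graded algebra with finite dimensional components
and $C_i=0$ for $i\ll0$. If $\widehat B\cong\widehat C:=\prod_i C_i$, then
there is an isomorphism $B\cong C$ under which the gradings are compatible.
\end{lemma}

\begin{proof}
Let $\mathfrak j$ be the Jacobson radical of $\widehat B$. Since $B$ is
finitely generated, the powers of $\mathfrak j$ define the product
topology. Every ideal of finite codimension contains one of these powers.
The algebra $\widehat C$ has a basis of neighborhoods of zero consisting of
ideals of finite codimension, because $C$ is bounded below. Hence the
isomorphism $\widehat B\to\widehat C$ is continuous. It is a homeomorphism,
as both spaces are linearly compact, and we use it to identify them. The
two gradings then define cocharacters of each
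$\Aut(\widehat B/\mathfrak j^n)$.

For fixed $n$, the images of $\Aut(\widehat B/\mathfrak j^m)$ in
$\Aut(\widehat B/\mathfrak j^n)$ form a descending chain of closed
subgroups. Let $H_n$ be its stable value. The maps $f:H_{n+1}\to H_n$ are
surjective, and both cocharacters take values in $H_n$.

Choose maximal tori $D_n$ and $D'_n$ of $H_n$, containing the first and the
second cocharacter respectively, with $f(D_{n+1})=D_n$ and
$f(D'_{n+1})=D'_n$. This can be done inductively, by taking for $D_{n+1}$ a
maximal torus of $f^{-1}(D_n)$ that contains the first cocharacter, and
similarly for $D'_{n+1}$.

Suppose that $g_nD'_ng_n^{-1}=D_n$, and lift $g_n$ to $g\in H_{n+1}$. Then
$gD'_{n+1}g^{-1}$ and $D_{n+1}$ are maximal tori of
$f^{-1}(D_n)=D_{n+1}\cdot\ker f$. They are therefore conjugate by an
element of $\ker f$. So $g_n$ has a lift $g_{n+1}$ that conjugates
$D'_{n+1}$ to $D_{n+1}$. The $g_n$ define an automorphism of $\widehat B$.
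Changing our identification by it, we may assume that the two actions of
$k^\times$ on $\widehat B$ commute.

The weight spaces of the two actions are the $B_i$ and the $C_j$. Each
$B_i$ is finite dimensional and stable under the second action, so
$B_i=\bigoplus_j B_i\cap C_j$. Symmetrically, $C_j=\bigoplus_i B_i\cap C_j$.
Thus $B=C$, with compatible gradings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Adjust $F$ as in Proposition \ref{prop2.2}. By Lemma \ref{lem1.4}, $F(k)$
is a shift of a one-dimensional module. This module is nilpotent, so it is
trivial. Lemma \ref{lem1.5} gives $\widehat A\cong\widehat B$, and Lemma
\ref{lem2.3} finishes the proof.
\end{proof}

The last lemma adapts to $\widehat A$ an argument that is familiar for
finite dimensional algebras \cite{Ro}.

\begin{lemma}
\label{lem2.4}
Let $P$ be a bounded complex of finitely generated projective
$\widehat A$-modules with $\Hom_{D(\widehat A)}(P,P[1])=0$. Then
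$P\cong\widehat A\otimes_A Q$ for a bounded complex $Q$ of finitely
generated graded projective $A$-modules.
\end{lemma}

\begin{proof}
Each $P^i$ is induced from a projective $A_0$-module. Thus $\sigma_t$ acts
semilinearly on $P^i$, and conjugating the differential $\partial$ by this
action gives another $\widehat A$-linear differential $\partial_t$. Put
$P_n=(A/A_{\geq n})\otimes_{\widehat A}P$. Let $H_n$ be the group scheme
that stabilizes the differential of $P_n$ in
$$\Bigl(\prod_i\Aut_A(P_n^i)\Bigr)\rtimes\Gm .$$

Over $k[\epsilon]/(\epsilon^m)$, the differential $\partial_{1+\epsilon}$
is conjugate to $\partial$. Indeed, suppose that a differential agrees with
$\partial$ modulo $\epsilon^j$. The coefficient of $\epsilon^j$ in their
difference is a chain map $P\to P[1]$. It is null homotopic, so it can be
removed by conjugating with an automorphism $1+\epsilon^j\eta$. The image
of $H_n$ in $\Gm$ therefore contains the point $1+\epsilon$ for every $m$.
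It is not a finite subgroup scheme, so it is all of $\Gm$.

Let $H'_n$ be the stable image of the groups $H_m(k)$ in $H_n(k)$. These
algebraic groups surject onto $\Gm$. The maps $H'_{n+1}\to H'_n$ are
surjective, and their scheme-theoretic kernels lie in unipotent groups.
Hence every torus of $H'_n$ lifts isomorphically to $H'_{n+1}$. Choose a
cocharacter of $H'_1$ whose projection to $\Gm$ has degree $e>0$, and lift
it successively to all $H'_n$. We obtain an action of $\Gm$ on the complex
$P$ that is rational on each $P_n$ and semilinear with respect to
$\sigma_{t^e}$. The weights in a given residue class modulo $e$ define a
direct summand of $P$. Shifting the weights on each summand and dividing by
$e$, we may assume that $e=1$.

Every weight space of $P_1^i$ is a projective $A_0$-module. So there is an
equivariant $A_0$-linear section $P_1^i\to P^i$, and it induces an
equivariant isomorphism $\widehat A\otimes_{A_0}P_1^i\cong P^i$. The direct
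sum of the weight spaces of $P$ is the required complex $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
(1) $\Rightarrow$ (2). By Proposition \ref{prop2.2} we may assume that
$F(\Dn(A))=\Dn(B)$. We describe completion in terms of $\Dn$, in the manner
of \cite{DGI}. Call $Y\in D(A)$ {\it invisible} if $\RHom_A(Y,Z)=0$ for all
$Z\in\Dn(A)$. By vector space duality this means that $A/\fr\Lo_A Y=0$. For
a perfect complex $P$, put $\widehat P=\widehat A\otimes_A P$. Then
\begin{enumerate}
\item[(a)] the cone of $P\to\widehat P$ is invisible, and
\item[(b)] $\RHom_A(Y,\widehat P)=0$ for every invisible $Y$.
\end{enumerate}
It suffices to verify these for $P=A$. For (a), resolve $A/\fr$ by finitely
generated graded projective right modules. Tensoring with $\widehat A$
replaces each term by the product of its components, so
$A/\fr\Lo_A\widehat A\cong A/\fr$. For (b), note that $\widehat A$ is the
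homotopy limit of the nilpotent modules $A/A_{\geq n}$.

Properties (a) and (b) determine $P\to\widehat P$ up to unique isomorphism.
They also show that restriction of scalars
$$\Hom_{D(\widehat A)}(\widehat P,\widehat P[i])\longrightarrow
\Hom_{D(A)}(\widehat P,\widehat P[i])$$
is bijective, since both sides are identified with
$\Hom_{D(A)}(P,\widehat P[i])$. All of this holds for $B$ as well.

Take $P=G(B)$. Since $G$ matches the invisible objects on the two sides,
$G(\widehat B)\cong\widehat P$. Therefore
$$\Hom_{D(\widehat A)}(\widehat P,\widehat P[i])\cong
\Hom_{D(\widehat B)}(\widehat B,\widehat B[i]),$$
compatibly with composition. Moreover, $\widehat A$ lies in the thick
subcategory generated by $\widehat P$, because $A$ lies in the one
generated by $P$. So $\widehat P$ is a tilting complex with
$\End(\widehat P)^{\op}\cong\widehat B$, and (2) follows from \cite{Ri1}.

(2) $\Rightarrow$ (3). Let $P$ be a tilting complex over $\widehat A$ with
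$\End(P)^{\op}\cong\widehat B$, and choose $Q$ as in Lemma \ref{lem2.4}.
The space $\Hom_{D(\widehat A)}(P,P[i])$ is the product of the graded
components of $\Hom_{D(A)}(Q,Q[i])$. Hence the latter vanishes for
$i\neq0$. The algebra $C=\End_{D(A)}(Q)^{\op}$ is bounded below, has finite
dimensional components, and satisfies $\widehat C\cong\widehat B$. By Lemma
\ref{lem2.3}, $B\cong C$ with compatible gradings.

It remains to show that $Q$ generates. For a complex $Y$ of graded
$A$-modules, let
$$Y^\sharp=\bigoplus_{j<0}Y_j\oplus\prod_{j\geq0}Y_j,$$
where $j$ is the internal degree. This is a complex of
$\widehat A$-modules, and
$\Hom_{\widehat A}(P,Y^\sharp)=\Hom_A(Q,Y)^\sharp$ as complexes. If
$\Hom_A(Q,Y)$ is acyclic, then $Y^\sharp$ is acyclic because $P$ generates
$D(\widehat A)$. Then $Y$ is acyclic too. Thus the degree shifts of $Q$ are
compact generators of the derived category of graded $A$-modules. By
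\cite[\S5.3]{Ke1}, the thick subcategory they generate contains $A$. So $Q$
is a tilting complex.

(3) $\Rightarrow$ (1). This is Rickard's theorem \cite{Ri1}.
\end{proof}

\section{Application 1: tilting complexes}
\label{sec3}

Here $k$ is again arbitrary. To prove Theorem \ref{thm5}, we show that the
trivial module detects the top cohomology of $T$.

\begin{lemma}
\label{lem3.1}
Let $A$ be a left and right noetherian connected graded algebra, and let
$H$ be the highest nonzero cohomology module of $T$. Then
$H\otimes_A k\neq0$.
\end{lemma}

\begin{proof}
Since $T$ is perfect on each side, $H$ is finitely generated both over $B$
and over $A$. Choose a graded ideal $I$ of $A$ maximal subject to
$HI\neq H$. Put $\overline H=H/HI$, and let $\mathfrak a\supseteq I$ be its
annihilator in $A$.

We claim that $\mathfrak a$ is graded. Let $R=k[\epsilon]/(\epsilon^m)$ and
$g=\sigma_{1+\epsilon}$. By \eqref{E1.2.1}, the right $A_R$-module
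$H\otimes R$ is isomorphic to its twist by $g^{-1}$. The same is true of
$\overline H\otimes R$, because $g$ preserves $I\otimes R$. Hence $g$
preserves $\mathfrak a\otimes R$. For $a=\sum a_i\in\mathfrak a$, with
$a_i\in A_i$, we obtain $\sum(1+\epsilon)^ia_i\in\mathfrak a\otimes R$ for
every $m$. The polynomials $(1+\epsilon)^i$ are linearly independent, so
each $a_i$ lies in $\mathfrak a$. This proves the claim.

By maximality, $\mathfrak a=I$. If $I_1$ and $I_2$ are graded ideals
strictly containing $I$, then $HI_1I_2=H$, so $I_1I_2\not\subseteq I$. Thus
$\overline A=A/I$ is graded prime, and hence prime.

Let $h_1,\ldots,h_n$ generate $\overline H$ over $B$. The map
$a\mapsto(h_1a,\ldots,h_na)$ embeds $\overline A$ in $\overline H^{\,n}$,
so $\overline H$ is not a torsion $\overline A$-module. A finitely
generated torsion-free module over a prime noetherian ring embeds in a free
module \cite[3.4.3]{MR}. Therefore $\overline H$ maps onto a nonzero right
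ideal $L$ of $\overline A$. Comparing lowest degrees shows that
$L\neq LA_{\geq1}$. It follows that $H\neq HA_{\geq1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
By Lemma \ref{lem1.4}(1), we may shift $T$ so that $T\Lo_A k$ is
concentrated in degree $0$. Lemma \ref{lem3.1} then shows that $H^i(T)=0$
for $i>0$. The complex $k\Lo_A T'$ is the vector space dual of $T\Lo_A k$,
so it is also concentrated in degree $0$. Applying Lemma \ref{lem3.1} to
the opposite algebras gives $H^i(T')=0$ for $i>0$.

Thus the perfect complex of right $A$-modules $T$ and its dual
$T'\cong\RHom_{A^{\op}}(T,A)$ both have cohomology in nonpositive degrees.
Such a complex is a projective module placed in degree $0$. Hence $T$ and
$T'$ are mutually inverse bimodules.
\end{proof}

In the language of \cite{Ye2}, the derived Picard group of such an algebra
is $\operatorname{Pic}(A)\times\mathbb Z$.

\section{Application 2: classification and cancellation}
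\label{sec4}

By Theorem \ref{thm1}, any classification of connected algebras finitely
generated in degree $1$ up to graded isomorphism is also a classification
up to derived equivalence. This applies to the factors of skew polynomial
rings in \cite[Theorem 0.4]{BZ}, and to the quantum affine spaces and
quantum matrix algebras in \cite{Ga1}. It also answers the question of
\cite{Ti} for the following Lie algebras, in any characteristic and without
assuming finite dimension.

\begin{corollary}
\label{cor4.1}
Let $\mathfrak g$ and $\mathfrak h$ be graded Lie algebras, each generated
by finitely many elements of degree $1$. If $U(\mathfrak g)$ and
$U(\mathfrak h)$ are derived equivalent, then
$\mathfrak g\cong\mathfrak h$.
\end{corollary}

\begin{proof}
Theorem \ref{thm1} provides an algebra isomorphism sending $\mathfrak g_1$
onto $\mathfrak h_1$. It matches the Lie subalgebras that these spaces
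generate.
\end{proof}

Morita and derived versions of the cancellation problem were introduced in
\cite{LWZ}. The next result strengthens \cite[Theorem 3.1]{BZ}, which
assumes an isomorphism and a condition on the center.

\begin{theorem}
\label{thm4.2}
Let $A$ and $B$ be connected graded and finitely generated in degree $1$.
If $A[t_1,\ldots,t_n]$ and $B[s_1,\ldots,s_n]$ are derived equivalent, then
$A$ and $B$ are isomorphic graded algebras.
\end{theorem}

\begin{proof}
Give the variables degree $1$. By Theorem \ref{thm1} the two polynomial
extensions are isomorphic as graded algebras. By induction, it is enough to
cancel one variable from an equality of graded algebras $C=A[t]=B[s]$.

Let $U$ be the set of linear forms $f$ on $C_1$ for which
$x\mapsto x+f(x)z$ extends to an algebra homomorphism $C\to C[z]$.
Composing such homomorphisms and rescaling $z$ shows that $U$ is a vector
space. It contains a form that is nonzero on $t$ and a form that is nonzero
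on $s$. So it contains a form $f$ with $f(t)f(s)\neq0$.

Let $c\in C_1$ be central with $f(c)=1$. Substituting $z=-c$ gives a graded
endomorphism of $C$ that kills $c$ and is the identity modulo $cC$. Its
kernel is therefore $cC$, and its image is the subalgebra $C'$ generated by
$\ker f$. Taking $c=t/f(t)$ and then $c=s/f(s)$, we get
$A\cong C/tC\cong C'\cong C/sC\cong B$.
\end{proof}

We do not know whether finite generation can replace the $FP_\infty$
hypothesis in Theorem \ref{thm4}, or the noetherian hypothesis in Theorem
\ref{thm5}.

\end{document}
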